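\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\T}{{\rm T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\AdS}{{\rm AdS}}

\begin{document}
\baselineskip=18pt

\begin{titlepage}
\begin{center}
\vspace*{25mm}

{\Large\bf
Geometry-free bounds on physical neutrino masses\\[2mm]
in curved spacetime
}

\vspace*{12mm}

{\small (Claude. Autonomous unpublished manuscript)}
\end{center}

\vspace*{8mm}

\begin{abstract}\noindent%
The five-dimensional seesaw formula is known to be independent of the
bulk geometry at zero momentum. We determine the exact range over which
the physical (pole) masses vary with the geometry, at tree level and to
all orders in the Yukawa coupling, for arbitrary non-commuting and
position-dependent mass matrices. The geometry-free formula is the least
upper bound of each light mass, and every smaller positive value occurs
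for some metric with the same boundary values. Under the null energy
condition there is also a sharp lower bound: the anti de-Sitter slice is
the unique minimizer of every nonzero mass, including the whole
Kaluza-Klein tower. Explicit bounds on the masses and the lepton mixing
follow, in which the metric enters only through the size of the extra
dimension and the hierarchy between the branes.
\end{abstract}

\end{titlepage}
\newpage
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Extra dimensions give a geometrical origin to hierarchies which the
Standard Model (SM) leaves unexplained. The weakness of gravity may be
due to a large internal volume~\cite{ADD} or to a warped
metric~\cite{RS}. The extra space has to be stabilized, however, and
the fields which do this deform the metric in a model-dependent
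way~\cite{stab}. Predictions which survive such deformations are
therefore valuable.

The neutrino mass is a candidate. Singlet fermions in the bulk lead to
small neutrino masses in flat and warped spaces~\cite{bulknu}, and the
seesaw mechanism in the anti de-Sitter (AdS) slice has been studied in
detail~\cite{warped,CGHST}. Watanabe and Yoshioka found that the
seesaw-induced mass depends on the warp factor only through its boundary
value~\cite{WY1}, and extended this to commuting flavor
matrices~\cite{WY2}. Their quantity is defined at zero momentum and at
second order in the Yukawa coupling. The pole masses have been
calculated on particular backgrounds: in AdS~\cite{CGHST} and, recently,
in flat space with simultaneously diagonal mass matrices~\cite{flat}.
On deformed backgrounds, light masses have been estimated from zero-mode
profiles~\cite{deformed}. To our knowledge, it has not been determined
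how far the physical masses can move when the geometry is changed.

In this letter, we answer this question for any number of bulk fermions
with general mass matrices. Let $s_1\le s_2\le s_3$ be the masses given
by the zero-momentum formula, and let the size of the extra dimension
and the boundary values of the metric be fixed. We show that, for
$s_i>0$, the $i$-th pole mass $\lambda_i$ takes exactly the values
\begin{equation}
\begin{array}{rl}
0<\lambda_i<s_i & \quad\text{over all geometries},\\[1mm]
\lambda_i^\AdS\le\lambda_i<s_i &
\quad\text{over those obeying the null energy condition},
\end{array}
\label{main}
\end{equation}
where $\lambda_i^\AdS$ is the pole mass in the AdS slice. The width of
the second interval, and the corrections to the lepton mixing, are
bounded in closed form.

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Majorana masses in the bulk and on the branes}
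%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work on the interval $0\le y\le L$ with the metric
\begin{equation}
ds^2\;=\;\rho^{-2}(y)\,(dt^2-d\vec x^{\,2})-dy^2,
\qquad \rho(0)=1,\quad \rho(L)=e^{kL},
\label{metric}
\end{equation}
where $\rho$ is positive and continuous. The last equation defines
$k\ge0$. The AdS slice is $\rho=e^{ky}$, which is flat for $k=0$. The
boundaries $y=0$ and $y=L$ are called the Planck and TeV branes.
Different geometries are always compared at the same $k$ and $L$, and
with the same five-dimensional masses and couplings.

Three left-handed neutrinos $\nu$ and the Higgs field live on the TeV
brane, and $n$ Dirac fermions $\Psi$ live in the bulk. As
in~\cite{WY1}, we remove the spin connection by $\Psi\to\rho^2\Psi$ and
normalize the brane fields canonically. The left-handed spinors
$\xi=\epsilon\Psi_R^*$ and $\eta=\Psi_L$ are collected into a
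$2n$-component column $\Phi=(\xi,\eta)$. The Lagrangian is
\begin{eqnarray}
\mathcal{L} &=& i\nu^\dag\bar\sigma\!\cdot\!\partial\nu
+\int_0^L\!\!dy\,\rho\; i\Phi^\dag\bar\sigma\!\cdot\!\partial\Phi
\nonumber\\
&&-\,\bigg[\int_0^L\!\!dy\,\Big(\eta^\T\partial_y\xi
+\frac12\Phi^\T V\Phi\Big)
+\Big(\frac12\xi^\T B\xi+\xi^\T\mu\,\nu\Big)_{y=L}+{\rm h.c.}\bigg].
\label{Lag}
\end{eqnarray}
Here $\mu=\rho(L)^{1/2}m$, where $m$ is the $n\times3$
electroweak-breaking mass, and $B=B^\T$ is a TeV-brane Majorana mass.
The bulk mass $V(y)$ is any bounded, piecewise continuous, complex
symmetric matrix. A Hermitian Dirac mass $m_d$ and a Lorentz-invariant
Majorana mass $M$ correspond to
\begin{equation}
V=\begin{pmatrix}-M^*&m_d^\T\\ m_d&M\end{pmatrix},
\qquad\text{and we define}\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\label{VJ}
\end{equation}
The boundary conditions are
\begin{equation}
\Phi(0)\in f_0\,\mathbb{C}^n,\qquad\quad
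\eta(L)+B\xi(L)+\mu\nu=0.
\label{bc}
\end{equation}
The second follows from varying $\xi(L)$. In the first, $f_0$ is any
$2n\times n$ matrix of rank $n$ with $f_0^\T Jf_0=0$. The choices
$f_0=\binom10$ and $\binom01$ are the two orbifold parities, and
$f_0=\binom1{-M^*}$ describes a Majorana mass $M$ on the Planck brane.
Parities acting on the flavor indices are also of this form.

The mass terms define an operator on the wave functions
$X=(\nu,\Phi(y))$ which obey~\eqref{bc} and have square-integrable
$\partial_y\Phi$:
\begin{equation}
\D X\;=\;\big(\,\mu^\T\xi(L),\;\;J\partial_y\Phi+V\Phi\,\big).
\end{equation}
Neither $\D$ nor its domain involves the metric in the bulk. With the
bilinear form
$(X,\tilde X)=\nu^\T\tilde\nu+\int dy\,\Phi^\T\tilde\Phi$, partial
integration gives
\begin{equation}
(X,\D\tilde X)-(\D X,\tilde X)
=\nu^\T\mu^\T\tilde\xi(L)-\xi(L)^\T\mu\tilde\nu
+\big[\eta^\T\tilde\xi-\xi^\T\tilde\eta\big]_0^L=0,
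\label{sym}
\end{equation}
where~\eqref{bc} has been used.

Let $f(y)$ and $h(y)$ be the $2n\times n$ solutions of the
zero-momentum equation $\partial_y\Phi=JV\Phi$ with $f(0)=f_0$ and
$h(L)=\binom1{-B}$. Since $V$ is symmetric, $\Phi^\T J\tilde\Phi$ is
constant for any two solutions. Hence $f^\T Jf=h^\T Jh=0$ and
\begin{equation}
R\;\equiv\;-h^\T Jf\;=\;f_\eta(L)+Bf_\xi(L),
\end{equation}
where the subscripts denote the upper and lower blocks. We assume
$\det R\ne0$. This is the premise of the seesaw mechanism: the bulk
sector has no massless state at $\mu=0$. Every flavor vector
$v\in\mathbb{C}^3$ then has an extension $Ev$ into the bulk which
obeys~\eqref{bc},
\begin{equation}
Ev=\big(v,\,u(y)v\big),\qquad u(y)=-f(y)R^{-1}\mu,\qquad
\D Ev=(M_\nu v,\,0),
\label{E}
\end{equation}
with
\begin{equation}
M_\nu\;=\;-\rho(L)\,m^\T f_\xi(L)
\big[f_\eta(L)+Bf_\xi(L)\big]^{-1}m .
\label{Mnu}
\end{equation}
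This is the geometry-free seesaw formula for general mass matrices. It
is symmetric by~\eqref{sym}, so there is an orthonormal basis with
$M_\nu v_i=s_iv_i^*$ and $0\le s_1\le s_2\le s_3$.

The three formulas of~\cite{WY1} are the cases with $n=1$, $B=0$ and
constant masses. For the Planck-brane mass,
$f=(e^{-m_dy},-M^*e^{m_dy})$. For the bulk mass,
$f=[\cosh qy+q^{-1}JV\sinh qy]f_0$ with $q^2=m_d^2+|M|^2$, and either
parity can be chosen. The coefficient of $\rho(L)m^\T m$
in~\eqref{Mnu} becomes, respectively,
\begin{equation}
\frac{e^{-2m_dL}}{M^*},\qquad
\frac{q\cosh qL-m_d\sinh qL}{M^*\sinh qL},\qquad
\frac{M\sinh qL}{q\cosh qL+m_d\sinh qL}.
\label{three}
\end{equation}

To go beyond zero momentum we need the whole inverse of $\D$. At
$\mu=0$, the Green function of $J\partial_y+V$ is
\begin{equation}
G(y,y')=G(y',y)^\T=f(y)R^{-1}h(y')^\T\qquad(y<y').
\label{G}
\end{equation}
It obeys the boundary conditions by construction. The jump condition
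$J[h(R^\T)^{-1}f^\T-fR^{-1}h^\T]=1$ is verified by multiplying from the
left by $f^\T$ and $h^\T$, whose $2n$ rows are independent when
$\det R\neq0$. To solve $\D X=(j,F)$, write $X=E\nu+(0,\varphi)$. Then
$\varphi$ obeys the boundary conditions with $\mu=0$, and the bulk
equation gives $\varphi=GF$. Pairing the equation with $Ev$ and
using~\eqref{sym}, the remaining component is seen to be equivalent to
$M_\nu\nu=j+\int dy\,u^\T F$. For invertible $M_\nu$ we thus have
\begin{equation}
\D^{-1}\;=\;E\,M_\nu^{-1}E^\T+(0\oplus G).
\label{inv}
\end{equation}
This is the usual block inversion of a seesaw matrix, written in
position space. It involves no expansion in $\mu$ and no truncation of
the Kaluza-Klein (KK) tower.

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pole masses in general geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

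The bulk metric enters~\eqref{Lag} only through the scalar product
$\langle X,\tilde X\rangle=(X^*,W\tilde X)$, where $W=1\oplus\rho(y)$.
The mass eigenstates are the solutions of
\begin{equation}
\D X_a=\lambda_aWX_a^*,\qquad \langle X_a,X_b\rangle=\delta_{ab},
\qquad 0\le\lambda_1\le\lambda_2\le\cdots,
\label{modes}
\end{equation}
which is the form of KK reduction used in~\cite{Vecchi}. We write
$X_a=(U_a,\Phi_a)$. The $\lambda_a$ are the pole masses, and the $U_a$
are the columns of the lepton mixing matrix in the basis where the
charged leptons are diagonal.

The modes are complete. Indeed, the real-linear map
$K:X\mapsto W^{-1}(\D X)^*$ is symmetric with respect to
${\rm Re}\langle\,,\rangle$ by~\eqref{sym}. If $M_\nu$ is invertible,
$K$ has a compact inverse by~\eqref{inv}, because $G$ is a bounded
kernel. So $K$ is self-adjoint with discrete spectrum. It anticommutes
with multiplication by $i$, and its eigenvectors therefore come in pairs
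$X_a,\,iX_a$ with eigenvalues $\pm\lambda_a$. If $M_\nu$ is singular,
add $\delta\cdot\nu$ to the first component of $\D X$. This bounded
symmetric perturbation replaces $M_\nu$ by $M_\nu+\delta$, leaves $E$
and $G$ unchanged, and moves each $\lambda_a$ by at most $|\delta|$.
Completeness, and the inequalities obtained below from~\eqref{inv},
therefore extend to singular $M_\nu$. In particular
$\sum_aU_aU_a^\dag=1$.

The dependence on the geometry is controlled by two quantities. One is
the matrix
\begin{equation}
Z\;=\;\int_0^L\!\!dy\,\rho\,u^\dag u,\qquad z=\|Z\|,
\label{Z}
\end{equation}
in terms of which $\langle Ev,Ev\rangle=v^\dag(1+Z)v$. Matrix norms are
operator norms. The other is the lightest mass $\Delta$ of the bulk
sector at $\mu=0$. Its inverse is the norm of the operator
$\rho^{1/2}G\rho^{1/2}$, so that
\begin{equation}
\frac1{\Delta^2}\;\le\;2\int_0^L\!\!dy'\!\int_0^{y'}\!\!dy\,
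\rho(y)\rho(y')\,{\rm tr}\big[G(y,y')^\dag G(y,y')\big].
\label{HS}
\end{equation}
We put $\varepsilon=s_3/\Delta$. Neither $z$ nor $\varepsilon$ is
assumed to be small.

An upper bound on the masses comes from the min-max principle, which
has been applied to finite seesaw matrices in~\cite{Besnard} (see
also~\cite{FG}). In the present case it reads
\begin{equation}
\lambda_a^2=\min_{\dim S=a}\;\max_{X\in S\setminus0}\,Q_\rho[X],
\qquad
Q_\rho[X]=\frac{|\mu^\T\xi(L)|^2
+\int dy\,\rho^{-1}|J\partial_y\Phi+V\Phi|^2}
{|\nu|^2+\int dy\,\rho\,|\Phi|^2},
\label{minmax}
\end{equation}
where $S$ runs over complex subspaces of the domain of $\D$. This holds
because $Q_\rho=\sum\lambda_a^2|x_a|^2/\sum|x_a|^2$ for
$X=\sum x_aX_a$. Take $S$ to be spanned by $Ev_1,\dots,Ev_i$. Then
$Q_\rho[Ev]=|M_\nu v|^2/v^\dag(1+Z)v$, and hence $\lambda_i\le s_i$.
The inequality is strict for $s_i>0$, since $M_\nu v\ne0$ implies
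$uv\not\equiv0$ and so $v^\dag Zv>0$.

For the lower bound we use~\eqref{inv}. The numbers $1/\lambda_a$ are
the singular values of $W^{1/2}\D^{-1}W^{1/2}$, to which the second term
of~\eqref{inv} contributes an operator of norm $1/\Delta$. The first
term has rank three. Since $W^{1/2}E(1+Z)^{-1/2}$ is an isometry, its
nonzero singular values are $1/\hat s_i$, where
$\hat s_1\le\hat s_2\le\hat s_3$ are the singular values of
\begin{equation}
\hat M\;=\;(1+Z^\T)^{-1/2}M_\nu\,(1+Z)^{-1/2}.
\end{equation}
By Weyl's inequality~\cite{Simon}, the ordered singular values of two
compact operators differ by at most the norm of their difference.
Therefore $|1/\lambda_i-1/\hat s_i|\le1/\Delta$ and
$1/\lambda_4\le1/\Delta$, that is,
\begin{equation}
|\lambda_i-\hat s_i|\;\le\;\frac{\lambda_i\hat s_i}{\Delta}
\;\le\;\varepsilon\,\hat s_i\quad(i=1,2,3),
\qquad\quad\lambda_4\ge\Delta .
\label{hat}
\end{equation}
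Combining this with $\hat s_i\ge s_i/(1+z)$, we obtain
\begin{equation}
\frac{s_i}{1+z+s_i/\Delta}\;\le\;\lambda_i\;\le\;s_i .
\label{window}
\end{equation}

The matrix $Z$ is the coefficient of the dimension-six operator
familiar from the four-dimensional seesaw~\cite{dim6}.
Equation~\eqref{hat} bounds the effect of all higher operators together.
Up to the relative error $\varepsilon$, the geometry acts on the light
masses only through the single integral~\eqref{Z}, however large it is.
As a check, take one flavor with $V=B=0$, real $\mu$, and a
Planck-brane mass $M=\cot\theta$. With $\ell(y)=\int_0^y\rho$, the modes
are $\xi=\sin(\theta-\lambda\ell)$, $\eta=-\cos(\theta-\lambda\ell)$,
and the signed masses solve $\lambda=\mu^2\tan(\theta-\lambda\ell(L))$.
Expanding to first order in $\lambda\ell$ gives $\lambda=M_\nu/(1+Z)$
with $M_\nu=\mu^2\tan\theta$ and $Z=\mu^2\ell(L)/\cos^2\theta$, in
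agreement with~\eqref{Mnu} and~\eqref{Z}.

We next turn to the mixing. Applying~\eqref{sym} to $Ev$ and $X_a$
gives
\begin{equation}
\lambda_a\langle X_a,Ev\rangle\;=\;U_a^\T M_\nu v .
\label{key}
\end{equation}
Expand $Ev$ in the modes and take its brane component. For invertible
$M_\nu$ the result is
\begin{equation}
\sum_a\frac{U_aU_a^\T}{\lambda_a}\;=\;M_\nu^{-1}.
\label{sum}
\end{equation}
This combination of pole masses and mixings is thus exactly
geometry-free. There is also a relation which involves only the light
block $N=(U_1,U_2,U_3)$. As in the derivation of~\eqref{inv},
\begin{equation}
X_j=EU_j+Y_j,\qquad Y_j=(0,\,\lambda_jG\rho\,\Phi_j^*),\qquad
\|Y_j\|\le\lambda_j/\Delta .
\label{Y}
\end{equation}
Setting $a=i$ and $v=U_j$ in~\eqref{key}, we find
\begin{equation}
\big|(N^\T M_\nu N)_{ij}-\lambda_i\delta_{ij}\big|\;\le\;
\lambda_i\lambda_j/\Delta .
\end{equation}

The matrix $N$ is not unitary. Let $\Pi$ and $\Pi_E$ be the orthogonal
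projectors on the three lightest modes and on the range of $E$. Their
brane blocks are $NN^\dag$ and $(1+Z)^{-1}$. From~\eqref{key} and
$\lambda_4\ge\Delta$,
\begin{equation}
\|(1-\Pi)Ev\|^2=\sum_{a\ge4}\frac{|U_a^\T M_\nu v|^2}{\lambda_a^2}
\le\frac{|M_\nu v|^2}{\Delta^2}\le\varepsilon^2\|Ev\|^2 .
\end{equation}
For projectors of the same finite rank,
$\|\Pi-\Pi_E\|=\|(1-\Pi)\Pi_E\|$, both being the sine of the largest
angle between the two subspaces. Hence
\begin{equation}
\big\|NN^\dag-(1+Z)^{-1}\big\|\;\le\;\varepsilon .
\label{NN}
\end{equation}
With~\eqref{window}, this implies
$s_i-\lambda_i\le s_i(\|1-NN^\dag\|+2\varepsilon)$ in every geometry. A
test of unitarity therefore also limits the error of the
formula~\eqref{Mnu}.

The mixing angles and phases are compared with those of $M_\nu$ through
the overlaps $c_{ai}=U_a^\dag v_i$. For $v=v_i$, the right-hand side
of~\eqref{key} is $s_ic_{ai}^*$. On the left-hand side, \eqref{Y} gives
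$\langle X_j,Ev_i\rangle=c_{ji}+U_j^\dag Zv_i+\langle Y_j,(0,uv_i)\rangle$,
and $\|(0,uv_i)\|^2\le z$. Thus
\begin{equation}
|s_i-\lambda_j|\,|c_{ji}|\;\le\;|s_ic_{ji}^*-\lambda_jc_{ji}|
\;\le\;\lambda_j\big(z+\varepsilon\sqrt z\,\big)\qquad(i,j=1,2,3).
\label{angles}
\end{equation}

If the bulk sector contains states as light as the active neutrinos,
$\varepsilon$ is not small and these estimates are weak. A bound without
$\Delta$ is then useful. For $s_i>0$, \eqref{key} shows that $c_{ai}=0$
when $\lambda_a=0$, and that otherwise
$\langle X_a,(0,uv_i)\rangle=s_ic_{ai}^*/\lambda_a-c_{ai}$. Bessel's
inequality gives
\begin{equation}
\sum_{\lambda_a>0}|c_{ai}|^2\Big(\frac{s_i}{\lambda_a}-1\Big)^2\le z,
\qquad\quad\sum_{\lambda_a>0}|c_{ai}|^2=1 .
\label{var}
\end{equation}
For any $r>0$, the active state $v_i$ therefore has weight at most
$z/r^2$ on the eigenstates with $|s_i/\lambda_a-1|\ge r$.

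\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pole masses under the null energy condition}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now compare different geometries. The trial spaces
in~\eqref{minmax} do not depend on $\rho$. When $\rho$ increases, the
numerator of $Q_\rho$ cannot increase and the denominator cannot
decrease. Therefore
\begin{equation}
\rho(y)\le\tilde\rho(y)\ \text{ for all }y
\quad\Longrightarrow\quad
\lambda_a[\rho]\ge\lambda_a[\tilde\rho]\ \text{ for all }a.
\label{mono}
\end{equation}
In the same way, $|\ln(\tilde\rho/\rho)|\le\delta$ implies that each
mass changes by at most a factor $e^{\pm\delta}$. The masses are thus
continuous under uniform deformations of $\ln\rho$.

The inequality~\eqref{mono} is strict if $\rho\ne\tilde\rho$ and
$\lambda_a[\rho]>0$. To see this, choose $X\neq0$ in the span of the
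first $a$ modes for $\rho$, orthogonal with the weight $\tilde\rho$ to
the first $a-1$ modes for $\tilde\rho$. Then
$\lambda_a[\tilde\rho]^2\le Q_{\tilde\rho}[X]\le Q_\rho[X]\le
\lambda_a[\rho]^2$. Suppose that equality holds throughout. Then $X$
contains only modes of mass $\lambda_a[\rho]$, and its bulk part $\Phi$
vanishes on an interval where $\rho<\tilde\rho$. Write
$\Phi=\Phi_{\rm r}+i\Phi_{\rm i}$, where $\Phi_{\rm r,i}$ are real
linear combinations of these modes. Each of them solves
$(J\partial_y+V)\Phi_{\rm r,i}=\lambda_a\rho\,\Phi_{\rm r,i}^*$.
Applying $J\partial_y+V$ to $\Phi=0$ and conjugating gives
$\Phi_{\rm r}-i\Phi_{\rm i}=0$ on the interval. So both vanish there,
and hence everywhere, as solutions of a first-order real-linear
equation. This gives $\D X=0$, which contradicts $\lambda_a[\rho]>0$.

Let $A=\ln\rho$ be twice continuously differentiable. Contracting the
Einstein equation with the null vector $n^M=(\rho,0,0,0,1)$ gives
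$3A''=\kappa^2T_{MN}n^Mn^N$, where $\kappa^2$ is the gravitational
coupling. The null energy condition in the bulk is therefore
$A''\ge0$, the inequality behind the holographic
$c$-theorem~\cite{FGPW}. It holds for canonical scalar fields with any
potential, as in~\cite{stab}. No condition is imposed on the brane
tensions. Since a convex function lies below its chord,
$\rho(y)\le e^{ky}$, and~\eqref{mono} gives
\begin{equation}
\lambda_a\;\ge\;\lambda_a^\AdS\qquad\text{for all }a .
\label{AdS}
\end{equation}
Equality for a single nonzero mass forces the geometry to be AdS. Any
back-reaction allowed by the energy condition thus raises all nonzero
neutrino and KK masses.

To find the full range of each mass, consider the family
\begin{equation}
A_t(y)\;=\;ky-t\,y(L-y).
\end{equation}
It has the boundary values~\eqref{metric} for all real $t$, and obeys
the energy condition for $t\ge0$. As $t\to+\infty$, $\rho$ stays bounded
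and tends to zero in the interior. Then $z$ and $1/\Delta$ tend to zero
by~\eqref{Z} and~\eqref{HS}, so $\lambda_i\to s_i$ by~\eqref{window},
while $\lambda_a\to\infty$ for $a\ge4$. As $t\to-\infty$, $\rho$
diverges uniformly on $[L/3,2L/3]$. A fixed trial space with $\nu=0$,
supported in this interval, shows that $\lambda_a\to0$ for each $a$. By
continuity in $t$, every intermediate value is taken. Together
with~\eqref{AdS} and the bounds $0<\lambda_i<s_i$ of the previous
section, this proves both lines of~\eqref{main}.

The range is narrower when the brane tensions are known, since the
junction conditions then fix $k_0=A'(0)$ and $k_L=A'(L)$. Unless the
space is AdS, convexity requires $k_0<k<k_L$. A convex function lies
above its tangents, so that
$A\ge A_\vee\equiv\max\{k_0y,\;kL-k_L(L-y)\}$. Every nonzero mass then
satisfies
\begin{equation}
\lambda_a^\AdS\;<\;\lambda_a\;<\;\lambda_a[e^{A_\vee}].
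\label{tension}
\end{equation}
This range is also exact. The boundary data fix only the integral and
the first moment of $A''$. Concentrating $A''$ near the two ends
approximates $ky$ uniformly, and concentrating it near its center of
mass approximates $A_\vee$. Convex combinations of these two metrics
give the values in between.

The lower bound can be made explicit. From $\rho\le e^{ky}$ we have
$Z\le Z_\AdS$ as matrices, and~\eqref{AdS} at $\mu=0$ gives
$\Delta\ge\Delta_\AdS$. Hence, in every geometry obeying the energy
condition,
\begin{equation}
\frac{s_i}{1+z_\AdS+s_i/\Delta_\AdS}\le\lambda_i\le s_i,
\qquad
0\le1-NN^\dag\le\frac{Z_\AdS}{1+Z_\AdS}+\frac{s_3}{\Delta_\AdS}.
\label{free}
\end{equation}
The bounds~\eqref{angles} and~\eqref{var} likewise hold with the AdS
values of $z$ and $\varepsilon$. The metric enters these limits only
through $k$ and $L$. For constant masses of the form~\eqref{VJ}, the
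matrix $H=JV$ is Hermitian and $u(y)=e^{-H(L-y)}u(L)$, whether or not
$m_d$ and $M$ commute. Then
\begin{equation}
Z_\AdS\;=\;e^{kL}\,u(L)^\dag\,\frac{1-e^{-(k+2H)L}}{k+2H}\,u(L),
\end{equation}
which, with~\eqref{hat}, determines the endpoint $\lambda_i^\AdS$ up to
the relative error $s_3/\Delta_\AdS$.

Let us apply this to the three models~\eqref{three} with $k,q>0$, where
$q=|m_d|$ for the Planck-brane mass. As $H$ has eigenvalues $\pm q$, we
have $|h|^2\le e^{2q(L-y)}$ and
\begin{equation}
\frac{|f|^2}{|R|^2}=\alpha_+e^{-2q(L-y)}+\alpha_-e^{-2q(L+y)},\qquad
\alpha_\pm=\frac{e^{2qL}}{2q|R|^2}\,f_0^\dag(q\pm H)f_0 .
\end{equation}
The integrals~\eqref{Z} and~\eqref{HS} give
\begin{equation}
z_\AdS\le\|\mu\|^2\Big(\frac{\alpha_+e^{kL}}{k+2q}
+\alpha_-e^{-2qL}I\Big),\qquad
\frac1{\Delta_\AdS^2}\le\frac{\alpha_+e^{2kL}}{k(k+2q)}+\alpha_-I^2,
\end{equation}
where $I=\int_0^Ldy\,e^{(k-2q)y}$. For the Planck-brane mass with
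$m_d>0$, $\alpha_+=1$ and $\alpha_-=|M|^{-2}$. For the bulk mass with
$f_0=\binom10$, $\alpha_\pm=2q/[(q\pm m_d)(1-e^{-2qL})^2]$.

As an illustration, take $kL=37$, $ke^{-kL}=1$~TeV and
$\|m\|^2=(50\;{\rm GeV})^2/k$, so that $\|\mu\|^2=2.5$~GeV. A
Planck-brane mass $|M|=1$ with $m_d=k/3$ gives $s_3\simeq0.05$~eV. The
$\alpha_-$ terms are negligible, and we find
$z\lesssim1.5\times10^{-3}$ and $\varepsilon<4\times10^{-14}$. In every
geometry obeying the energy condition, the pole mass is then at most
$0.15\%$ below $s_3$. If it is also known that $k_L=1.2k$, then
$A\ge A_\vee$ gives $z\gtrsim1.34\times10^{-3}$, and the mass is fixed
to two parts in $10^4$. A bulk mass $|M|=4\times10^{-11}k$ with $m_d=k$
gives about the same $s_3$, with a deviation below $0.09\%$.

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bulk doublets and higher dimensions}
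%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since $Z$ need not be small, the results for the masses also cover
lepton doublets in the bulk, with a positive kinetic term on the TeV
brane. Their neutral components are three further bulk fields with only
Dirac masses, $\xi(0)=0$, and an invertible block $\mu_\ell$ in $\mu$.
The condition $\eta(L)=-\mu_\ell\nu$ identifies $\nu$ with the boundary
value of the doublet. These fields have $f_\xi=0$, so they leave
$M_\nu$ unchanged and add the norm of their zero modes to $Z$. The
dependence on the geometry can then be of order one. It is still given
by~\eqref{hat}, and its exact range by~\eqref{main}
and~\eqref{tension}.

The bounds of Section~3 also extend to $d$ extra dimensions. Let the
internal space be a closed spin manifold with metric
$\Omega^2(y)\hat g_{mn}$, and let the SM brane have a finite thickness,
so that the Yukawa term is $\int\Phi^\T\mu(y)\nu$ with square-integrable
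$\mu(y)$. The factor $\rho^2$ removes the warping from the internal
Dirac operator in any dimension~\cite{RDS}. This operator is conformally
covariant, being equal to $\Omega^{-(d+1)/2}\hat D\,\Omega^{(d-1)/2}$ in
terms of the operator $\hat D$ for $\hat g$~\cite{Hitchin}. After
$\Psi\to\rho^2\Omega^{-(d-1)/2}\Psi$, and with the measure of $\hat g$,
we have
\begin{equation}
\D X=\Big(\int\mu^\T\Phi,\;\;(\hat D+\Omega V)\Phi+\mu\nu\Big),
\qquad W=1\oplus\rho\,\Omega .
\end{equation}
This $\D$ is symmetric by Fermi statistics. If the elliptic operator
$\hat D+\Omega V$ has no zero mode, its inverse $G$ is compact. With
$u=-G\mu$ and $M_\nu=-\int\mu^\T G\mu$, we again have
$\D Ev=(M_\nu v,0)$ and~\eqref{inv}. Only these properties were used in
deriving \eqref{hat}--\eqref{var}, which therefore hold with $\rho$
replaced by $\rho\,\Omega$. The matrix $M_\nu$ is independent of $\rho$
away from the SM brane, and of $\Omega$ away from that brane and the
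support of $V$. For $d=2$, $\hat g$ can be chosen to have constant
curvature. In six dimensions with brane-localized masses, the
sum~\eqref{sum} thus depends on the metric only through finitely many
moduli and the values of $\rho$ and $\Omega$ on the branes.

\bigskip

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have determined how the physical neutrino masses of the
five-dimensional seesaw depend on the bulk geometry. The formula
of~\cite{WY1}, extended to general mass matrices in~\eqref{Mnu}, fixes
an exact sum over the spectrum and gives the least upper bound of each
light mass. The boundary values of the metric alone give no positive
lower bound. The null energy condition supplies one, and it is attained
only by the AdS slice. The resulting ranges~\eqref{main}
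and~\eqref{tension} cannot be narrowed without further information on
the metric.

The analysis is at tree level, with the Higgs field on the SM brane.
Geometries are compared at fixed $L$ and $V(y)$; if the bulk masses come
from the stabilizing field, the AdS bound is to be evaluated with the
resulting profile. The metrics which approach the open ends of the
ranges have large curvature, and a cutoff on the curvature would exclude
them without affecting the bounds. The AdS comparison has been shown
only in five dimensions. Its analogue in higher dimensions, the joint
range of several masses, and the effect of loop corrections are left
open.

\bigskip\bigskip
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{ADD}
N.~Arkani-Hamed, S.~Dimopoulos and G.R.~Dvali,
Phys.\ Lett.\ B {\bf 429} (1998) 263.

\bibitem{RS}
L.~Randall and R.~Sundrum,
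Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 3370.

\bibitem{stab}
W.D.~Goldberger and M.B.~Wise,
Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 4922;
O.~DeWolfe, D.Z.~Freedman, S.S.~Gubser and A.~Karch,
Phys.\ Rev.\ D {\bf 62} (2000) 046008.

\bibitem{bulknu}
K.R.~Dienes, E.~Dudas and T.~Gherghetta,
Nucl.\ Phys.\ B {\bf 557} (1999) 25;
N.~Arkani-Hamed, S.~Dimopoulos, G.R.~Dvali and J.~March-Russell,
Phys.\ Rev.\ D {\bf 65} (2002) 024032;
Y.~Grossman and M.~Neubert,
Phys.\ Lett.\ B {\bf 474} (2000) 361.

\bibitem{warped}
S.J.~Huber and Q.~Shafi,
Phys.\ Lett.\ B {\bf 583} (2004) 293;
K.~Agashe, S.~Hong and L.~Vecchi, arXiv:1512.06742.

\bibitem{CGHST}
C.~Csaki, C.~Grojean, J.~Hubisz, Y.~Shirman and J.~Terning,
Phys.\ Rev.\ D {\bf 70} (2004) 015012.

\bibitem{WY1}
A.~Watanabe and K.~Yoshioka, arXiv:0910.0677.

\bibitem{WY2}
A.~Watanabe and K.~Yoshioka, arXiv:1007.1527.

\bibitem{flat}
A.~de~Giorgi, D.~Pasari and J.~Turner,
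JHEP {\bf 05} (2026) 152, arXiv:2512.02101;
A.~de~Giorgi and D.~Pasari, arXiv:2609.10668.

\bibitem{deformed}
G.~von~Gersdorff, M.~Quiros and M.~Wiechers, arXiv:1208.4300;
M.~Frank, C.~Hamzaoui, N.~Pourtolami and M.~Toharia, arXiv:1504.02780.

\bibitem{Vecchi}
L.~Vecchi, arXiv:1310.7862.

\bibitem{Besnard}
F.~Besnard, arXiv:1611.08591.

\bibitem{FG}
W.~Flieger and J.~Gluza, arXiv:2004.00354.

\bibitem{Simon}
B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed.
(American Mathematical Society, 2005), Chapter~1.

\bibitem{dim6}
A.~Broncano, M.B.~Gavela and E.~Jenkins,
Phys.\ Lett.\ B {\bf 552} (2003) 177;
for the seesaw expansion to higher orders, see
W.~Grimus and L.~Lavoura, JHEP {\bf 0011} (2000) 042.

\bibitem{FGPW}
D.Z.~Freedman, S.S.~Gubser, K.~Pilch and N.P.~Warner,
Adv.\ Theor.\ Math.\ Phys.\ {\bf 3} (1999) 363.

\bibitem{RDS}
S.~Randjbar-Daemi and M.~Shaposhnikov,
Phys.\ Lett.\ B {\bf 492} (2000) 361.

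\bibitem{Hitchin}
N.~Hitchin, Adv.\ Math.\ {\bf 14} (1974) 1.

\end{thebibliography}
\end{document}
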